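\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\rq#1{\widehat{#1}}
\def\b#1{\overline{#1}}
\def\bangle#1{\langle #1 \rangle}
\def\div{\operatorname{div}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\CH{\operatorname{CH}}
\def\Eff{\operatorname{Eff}}
\def\Mov{\operatorname{Mov}}
\def\Nef{\operatorname{Nef}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Hom{\operatorname{Hom}}

\begin{document}

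\title{Ambient modifications and the Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hausen, a Mori dream space can be built from a
combinatorially minimal one by alternating toric ambient modifications
with small birational transformations. We prove that one small
transformation is enough and that the Picard number of the starting
variety is at most the dimension $n$. Any two starting varieties are
connected through varieties of Picard number at most $n+1$. Both bounds
are sharp. Using ambient modifications in both directions, we reach
Picard number one for several classes of varieties of dimension at least
three, and always after taking the product with $\PP_{n-1}$. For
surfaces, zero cycles obstruct this further reduction, and they show that
weak factorization fails within the class of Mori dream spaces.
\end{abstract}

\maketitle

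\section{Introduction}

A Mori dream space, as introduced by Hu and Keel~\cite{HK}, is a
$\QQ$-factorial projective variety $X$ with finitely generated divisor
class group and finitely generated Cox ring $\mathcal{R}(X)$.
In~\cite{Ha}, J.~Hausen studied the modifications of such varieties that
are induced by a stellar subdivision of the fan of an ambient toric
variety. He singled out the neat controlled ones, whose effect on the Cox
ring can be computed, and proved in~\cite[Theorem~6.2]{Ha} that every Mori
dream space admits a sequence
$$
X = X_k' \dashrightarrow X_k \to X_{k-1}' \dashrightarrow X_{k-1}
\to \ \cdots \ \to X_0' = X_0 .
$$
The dashed arrows are small birational transformations, the others come
from neat controlled ambient modifications, and $X_0$ is combinatorially
minimal, which means that its effective and moving cones coincide.

Ambient modifications were developed further in~\cite{BHK,HKL}.
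By~\cite[Corollary~2.8]{HKL}, every birational morphism of Mori dream
spaces is induced by a suitable toric one. Less is known about the variety
$X_0$ at the end of the sequence. For surfaces, its Picard number
$\rho(X_0)$ is at most two, see~\cite{KL}. Nicolussi~\cite{Ni} gave bounds
for log terminal Fano varieties with a torus action of complexity one, and
Druel~\cite{Dr} studied Fano varieties of maximal Picard number under the
stronger condition that all effective divisors are nef. Our first result
gives the optimal bound in general and removes all but one of the small
transformations, see Theorem~\ref{thm:tower}.

\begin{introthm}
Every normal complete variety $X$ of dimension $n$ with finitely generated
Cox ring fits into a commutative diagram
$$
\xymatrix@R=12pt{
X \ar@{-->}[r] & X_k \ar[r] \ar[d] & X_{k-1} \ar[r] \ar[d]
& \cdots \ar[r] & X_0 \ar[d]
\\
& Z_k \ar[r] & Z_{k-1} \ar[r] & \cdots \ar[r] & Z_0
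}
$$
where $X \dashrightarrow X_k$ is a small birational transformation, the
$X_i$ are Mori dream spaces, neatly embedded into $\QQ$-factorial
projective toric varieties $Z_i$, each $Z_i \to Z_{i-1}$ is a neat
controlled ambient modification, and $X_0$ is combinatorially minimal with
$$
\rho(X_0) \ \le \ n .
$$
\end{introthm}

The variety $X_0$ is not unique. To compare the possible choices, we call
two Mori dream spaces {\em linked\/} if they are joined by a chain of Mori
dream spaces in which every step is a small birational transformation, a
neat controlled ambient modification, or the inverse of one. The following
applies in particular to any two choices of $X_0$, see
Theorem~\ref{thm:chains}.

\begin{introthm}
If two Mori dream spaces of dimension $n$ and Picard number at most $n+1$
are linked, then they are linked through Mori dream spaces of Picard
number at most $n+1$.
\end{introthm}

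The variety $\PP_1^n$ shows that both bounds are sharp. However,
$\PP_1^n$ is linked to $\PP_n$. This suggests the strongest statement of
its kind: that every Mori dream space is linked to one of Picard number
one. In Section~\ref{sec:rankone}, we blow up a complete intersection
$V(f_1,f_2)$ and contract the two divisors $V(f_i)$. This lowers the Picard
number and replaces the Cox ring with the normalization of
$\mathcal{R}(X)/\bangle{f_1^{a_2}-f_2^{a_1}}$. We obtain the following, see
Theorems~\ref{thm:rankone} and~\ref{thm:stable}.

\begin{introthm}
A Mori dream space $X$ of dimension $n \ge 3$ is linked to one of Picard
number one in each of the following cases.
\begin{enumerate}
\item The irrelevant locus in $\Spec \mathcal{R}(X)$ has codimension
greater than $\rho(X)$.
\item The ring $\mathcal{R}(X)$ has a homogeneous system of parameters.
\item The effective cone of $X$ is generated by $\rho(X)$ semiample
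classes.
\end{enumerate}
Moreover, for every Mori dream space $X$ of any dimension $n$, the product
$X \times \PP_{n-1}$ is linked to a Mori dream space of Picard number one.
\end{introthm}

The unrestricted statement is false. Neither can one prescribe the end of
a chain within a birational class, even if varieties of Picard number one
are available, see Theorem~\ref{thm:surfaces}.

\begin{introthm}
Let the ground field be $\CC$.
\begin{enumerate}
\item There is a smooth Mori dream surface of Picard number two which is,
up to isomorphism, the only Mori dream space in its birational class.
\item There are infinitely many mutually birational Mori dream surfaces of
Picard number one, no two of which are linked.
\end{enumerate}
\end{introthm}

The surface in~(i) satisfies conditions~(ii) and~(iii) of the preceding
theorem, so the assumption $n \ge 3$ is needed there. We have not been
able to decide whether every Mori dream space of dimension at least three
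is linked to one of Picard number one. Remark~\ref{rem:open} says where
our method stops.

\tableofcontents

\section{Contraction of exceptional divisors}
\label{sec:contr}

In this section, we fix the notation and collect what we need
from~\cite{Ha,HKL}; see also~\cite{ADHL}. Then we show that a contraction
can be undone by an ambient modification, starting from any small
transform of its target. The ground field $\KK$ is algebraically closed of
characteristic zero. A closed subset is {\em small\/} if it has
codimension at least two.

Let $X$ be a normal complete variety of positive dimension with finitely
generated divisor class group $K$ and finitely generated Cox ring $R$. We
set
$$
K_\QQ := \QQ \otimes K, \qquad
\b{X} := \Spec R, \qquad
H := \Spec \KK[K],
$$
and write $p \colon \rq{X} \to X$ for the quotient presentation of $X$.
The {\em irrelevant locus\/} is $\b{X} \setminus \rq{X}$. Over the smooth
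locus $X_{\rm reg}$, the map $p$ is a principal $H$-bundle, and
$p^{-1}(X_{\rm reg})$ has a small complement in $\b{X}$. An invariant
closed set is {\em $H$-irreducible\/} if $H$ permutes its components
transitively.

The ring $R$ is a normal domain of dimension $\dim X + \dim K_\QQ$. Every
nonzero homogeneous nonunit is a product of $K$-primes, and the
$K$-primes, taken up to scalars, correspond to the prime divisors of $X$.
Their degrees are nonzero in $K_\QQ$ and generate the pointed polyhedral
cone $\Eff(X)$. The {\em orbit cone\/} $\omega(z) \subseteq K_\QQ$ of
$z \in \b{X}$ is generated by the degrees of the homogeneous functions not
vanishing at $z$. The point $z$ is {\em $w$-semistable\/} if
$w \in \omega(z)$. For sufficiently divisible $m$, the set of
$w$-semistable points is the complement of $V(R_{mw})$. If $w$ is ample,
then this set equals $\rq{X}$.

We recognize Cox rings by the following result,
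see~\cite[Proposition~3.2, Theorem~3.6, Corollaries~4.3 and~4.11]{Ha}
and~\cite[Sections~3.2 and~3.3]{ADHL}.

\begin{proposition}
\label{prop:crit}
Let $S$ be a normal integral affine algebra, graded by a finitely
generated abelian group $K$, and set $H := \Spec \KK[K]$. Assume the
following.
\begin{enumerate}
\item Some linear form on $K_\QQ$ is positive on the degrees of all
nonconstant homogeneous elements.
\item Every $H$-invariant Weil divisor on $\Spec S$ is principal.
\item The group $H$ acts freely outside a small subset of $\Spec S$.
\item The cone $\Mov(S)$ of all $w \in K_\QQ$ whose set of semistable
points has a small complement is of full dimension.
\end{enumerate}
Then every full dimensional GIT-cone in $\Mov(S)$ is the semiample cone of
a Mori dream space with divisor class group $K$ and Cox ring $S$. Any two
normal complete varieties with the graded Cox ring $S$ differ by a small
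birational transformation.
\end{proposition}

\begin{definition}
A prime divisor $D$ on a Mori dream space $X$ is {\em exceptional\/} if
its class generates an extremal ray of $\Eff(X)$ containing the class of
no other prime divisor.
\end{definition}

Equivalently, some linear form on $K_\QQ$ vanishes on $[D]$ and is
positive on all other prime divisors. The $K$-prime of an exceptional
divisor occurs, up to a scalar, in every system of $K$-prime generators of
$R$, and its degree is an exceptional weight in the sense
of~\cite[Definition~6.4]{Ha}. The variety $X$ is combinatorially minimal
in the sense of~\cite[Definition~6.1]{Ha} if and only if it has no
exceptional divisor.

\begin{definition}
An {\em ambient contraction\/} is a morphism $X_1 \to X_0$ of Mori dream
spaces obtained by restricting a neat controlled ambient modification
$Z_1 \to Z_0$, see~\cite[Definitions~5.4 and~5.8]{Ha}, where
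$X_i \subseteq Z_i$ are neat embeddings into $\QQ$-factorial projective
toric varieties. A {\em chain\/} is a finite sequence of birational maps
of Mori dream spaces, each of which is a small birational transformation,
an ambient contraction or the inverse of one. The two ends of a chain are
called {\em linked}.
\end{definition}

\begin{lemma}
\label{lem:contr}
Let $X$ be a Mori dream space.
\begin{enumerate}
\item The prime divisor contracted by an ambient contraction $X \to Y$ is
exceptional.
\item Let $D$ be an exceptional divisor, defined by the $K$-prime $f$.
Then a small birational transformation followed by an ambient contraction
gives a map $X \dashrightarrow X_D$ contracting precisely $D$, and
$$
\Cl(X_D) \ = \ K/\ZZ[D],
\qquad
\mathcal{R}(X_D) \ = \ R/\bangle{f-1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $A$ be the pullback of an ample class of $Y$. Intersection
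with $A^{\dim X-1}$ vanishes on the contracted divisor and is positive on
all others. In~(ii), the map is provided by~\cite[Proposition~6.7 and
proof of Theorem~6.2]{Ha}, and the formulas
are~\cite[Proposition~2.2]{HKL}.
\end{proof}

Note that $X_D$ is unique up to a small birational transformation. In the
next lemma, an {\em associated embedding\/} is a neat embedding into a
$\QQ$-factorial projective toric variety as in~\cite[Remark~6.3]{Ha}. It is
given by a system of pairwise nonassociated $K$-prime generators and a
full dimensional chamber of the toric GIT-fan inside the semiample cone.

\begin{lemma}
\label{lem:lift}
Let $f_1, \ldots, f_r$ be pairwise nonassociated $K$-prime generators of
the Cox ring $R$ of a Mori dream space $X$, where $f_r$ defines an
exceptional divisor $D$. Let $X'$ be any Mori dream space with Cox ring
$R/\bangle{f_r-1}$ and $X' \subseteq Z'$ any embedding associated to
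$f_1, \ldots, f_{r-1}$. Then there are a Mori dream space $X''$ with Cox
ring $R$, an embedding $X'' \subseteq Z''$ associated to
$f_1, \ldots, f_r$ and a neat controlled ambient modification
$Z'' \to Z'$ for these two embeddings.
\end{lemma}

\begin{proof}
The images of $f_1, \ldots, f_{r-1}$ generate $\mathcal{R}(X_D)$ and
define distinct prime divisors on $X_D$, so the statement makes sense. Let
$M$ be the kernel of the degree map $\ZZ^r \to K$, and let
$v_1, \ldots, v_r \in N := \Hom(M,\ZZ)$ be the coordinate functions. They
are distinct primitive vectors, see the proof
of~\cite[Proposition~3.14]{Ha}. Since $[D]$ has infinite order, omitting
the last coordinate identifies $M$ with the kernel of
$\ZZ^{r-1} \to K/\ZZ[D]$. Thus the fan of $Z'$ lives in $N$, and its rays
are generated by $v_1, \ldots, v_{r-1}$.

Let $Z'' \to Z'$ be given by the stellar subdivision at $v_r$. The new fan
is simplicial and polytopal, and its rays are generated by
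$v_1, \ldots, v_r$. Hence it belongs to a full dimensional chamber of the
toric GIT-fan inside the moving cone. By~\cite[Remark~6.3]{Ha}, this
chamber defines an associated embedding $X'' \subseteq Z''$ of a Mori dream
space with Cox ring $R$.

Every $H$-orbit in $\b{X} \setminus V(f_r)$ meets $V(f_r-1)$. So $X''$ and
$X'$ intersect the common big torus in the same subvariety, and $X''$ is
mapped onto $X'$. Now~\cite[Theorem~5.12~(i)]{Ha} says that $Z'' \to Z'$ is
a neat controlled ambient modification.
\end{proof}

\section{Bounds for the Picard number}
\label{sec:bounds}

Here we prove the first two theorems of the introduction. Both rest on a
dimension count along the faces of the effective cone.

\begin{theorem}
\label{thm:tower}
Let $X$ be a normal complete variety of dimension $n$ with finitely
generated Cox ring.
\begin{enumerate}
\item There are Mori dream spaces $X_0, \ldots, X_k$ with associated
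embeddings $X_i \subseteq Z_i$, neat controlled ambient modifications
$Z_i \to Z_{i-1}$ for these embeddings, and a small birational
transformation $X \dashrightarrow X_k$, such that $X_0$ is combinatorially
minimal.
\item Every combinatorially minimal Mori dream space of dimension $n$ has
Picard number at most $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:chains}
Let $X$ and $Y$ be Mori dream spaces of dimension $n$ and Picard number at
most $n+1$. Every chain from $X$ to $Y$ can be replaced with one that
defines the same birational map and involves only varieties of Picard
number at most $n+1$.
\end{theorem}

Let $X$ be a Mori dream space of dimension $n$. For a face $F$ of
$\Eff(X)$, let $R_F \subseteq R$ be the sum of all $R_w$ such that the
image of $w$ in $K_\QQ$ lies in $F$. Since $F$ is a face, all homogeneous
factors of a nonzero homogeneous element of $R_F$ belong to $R_F$. In
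particular, $R_F$ is an affine domain, generated by those homogeneous
generators of $R$ that have their degree in $F$. We set
$$
\delta(F) \ := \ 2 \dim F - \dim R_F .
$$
Then $\delta(\{0\}) = 0$ and $\delta(\Eff(X)) = \rho(X)-n$.

\begin{lemma}
\label{lem:facet}
Let $G$ be a facet of a face $F$ of $\Eff(X)$. Then one of the following
holds.
\begin{enumerate}
\item We have $\dim R_G \le \dim R_F - 2$, and thus
$\delta(G) \ge \delta(F)$.
\item We have $\dim R_G = \dim R_F - 1$, and thus
$\delta(G) = \delta(F)-1$. In this case, precisely one prime divisor has
its class in $F \setminus G$, and it is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous elements with degree in $F \setminus G$ span a nonzero
ideal $\mathfrak{p} \subseteq R_F$ with $R_F/\mathfrak{p} = R_G$. So
$\mathfrak{p}$ is prime, and~(i) holds unless $\mathfrak{p}$ has height
one.

Suppose that it has height one, and let $f,g \in \mathfrak{p}$ be
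$K$-primes. Then $\mathfrak{p}$ is minimal over $fR_F$. Hence
$sg^m \in fR_F$ holds for some $m > 0$ and some
$s \in R_F \setminus \mathfrak{p}$. Passing to a homogeneous component, we
may assume that $s$ is homogeneous with degree in $G$. Then $f$ does not
divide $s$, and so it divides $g$. Thus at most one prime divisor has its
class in $F \setminus G$. On the other hand, some extremal ray of $F$ is
not contained in $G$, and this ray contains the class of a prime divisor.
\end{proof}

In particular, $\dim R_F \ge \dim F$ and $\delta(F) \le \dim F$ hold for
every face. Let $\Gamma(F)$ be the following graph. Its vertices are the
exceptional divisors with class in $F$. Two vertices $D \ne D'$ are
{\em adjacent\/} if their classes generate a face of $\Eff(X)$ containing
the class of no further prime divisor. A supporting linear form of such a
face descends to $X_D$ and to $X_{D'}$. Thus $D'$ is exceptional on $X_D$,
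and $D$ is exceptional on $X_{D'}$. The two double contractions have the
same prime divisors, so they differ by a small birational transformation.
We write $X_{D,D'}$ for either of them.

\begin{lemma}
\label{lem:graph}
If $\delta(F) \ge 1$ holds, then $\Gamma(F)$ is nonempty. If
$\delta(F) \ge 2$ holds, then $\Gamma(F)$ is connected.
\end{lemma}

\begin{proof}
We use induction on $\dim F$; for $F = \{0\}$ there is nothing to show.

Suppose first that some facet $G$ of $F$ is as in
Lemma~\ref{lem:facet}~(ii), with the exceptional divisor $D$. Then $D$ is
a vertex of $\Gamma(F)$, and $F$ is the pyramid $G + \QQ_{\ge 0}[D]$. Any
other vertex $D'$ has its class in $G$. Hence $[D]$ and $[D']$ generate a
face of $F$ that meets $G$ in the ray through $[D']$. A prime divisor with
class in this face equals $D$ if the class is not in $G$, and $D'$
otherwise. So every other vertex is adjacent to $D$.

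Now suppose that $\delta(G) \ge \delta(F)$ holds for all facets $G$ of
$F$. The first assertion follows by induction. Let $\delta(F) \ge 2$. Then
all facets have dimension at least two, and $\Gamma(F)$ is covered by the
graphs $\Gamma(G)$, which are connected by induction. By
Lemma~\ref{lem:facet}, each face $G'$ of codimension two in $F$ satisfies
$\delta(G') \ge 1$, so $\Gamma(G')$ is nonempty. Any two facets of $F$ are
joined by a sequence of facets in which neighbours share a face of
codimension two. Thus $\Gamma(F)$ is connected.
\end{proof}

Connecting two contractions by a path in the boundary of the effective
cone is an idea from the proof of the Sarkisov program by Hacon and
McKernan~\cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For~(ii), apply Lemma~\ref{lem:graph} to the whole effective cone: a Mori
dream space of Picard number greater than $n$ has an exceptional divisor.

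We prove~(i). The Cox ring of $X$ satisfies conditions~(i) to~(iii) of
Proposition~\ref{prop:crit}, by completeness of $X$
and~\cite[Proposition~2.2]{Ha}. For condition~(iv), take a birational
morphism from a smooth projective variety onto $X$. The push forwards of
the very ample classes are movable and generate $\Cl(X)$. So we may assume
that $X$ is a Mori dream space.

Fix pairwise nonassociated $K$-prime generators of $R$, and contract
exceptional divisors until a combinatorially minimal $X_0$ is reached. By
Lemma~\ref{lem:contr}, each step sets one of the generators equal to one.
Choose an embedding $X_0 \subseteq Z_0$ associated to the remaining
generators. Now restore the generators in reverse order by means of
Lemma~\ref{lem:lift}. This produces the $X_i \subseteq Z_i$. The last
variety $X_k$ has the same Cox ring as $X$, so the two differ by a small
birational transformation.
\end{proof}

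\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Identify all function fields along the chain, and do not distinguish
between models that are isomorphic in codimension one. By
Lemma~\ref{lem:contr}, a chain is then the same as a sequence of steps
$M \dashrightarrow M_D$ and their inverses.

Let $m$ be the largest Picard number in the chain, and suppose
$m \ge n+2$. A member $M$ with $\rho(M) = m$ is not an end of the chain,
and its neighbours have the form $M_D$ and $M_{D'}$. If $D = D'$ holds, we
cancel the two steps. Otherwise, Lemma~\ref{lem:graph} gives a path
$D = D_0, \ldots, D_l = D'$ in $\Gamma(\Eff(M))$, and we replace the two
steps with
$$
M_{D_0} \dashrightarrow M_{D_0,D_1} \dashleftarrow M_{D_1}
\dashrightarrow \ \cdots \ \dashleftarrow M_{D_l}.
$$
All these varieties have Picard number less than $m$, and the birational
map is unchanged. So the number of members of Picard number $m$ drops, and
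we conclude by induction.
\end{proof}

\begin{example}
The variety $\PP_1^n$ has no exceptional divisor, so the bound of
Theorem~\ref{thm:tower} is attained. For $n \ge 2$, it is linked to
$\PP_n$ by Example~\ref{ex:product} below. The first change of the Picard
number in any chain starting at $\PP_1^n$ is an increase. So the bound of
Theorem~\ref{thm:chains} is sharp as well.

The remaining small transformation in Theorem~\ref{thm:tower} cannot be
omitted. Consider the toric threefold with generator degrees $(1,0)$,
$(1,0)$, $(0,1)$, $(-1,1)$, $(-2,1)$ whose semiample cone is the positive
quadrant. The last generator defines an exceptional divisor, but the two
rays of the semiample cone define a fibration and a small contraction.
\end{example}

\section{Reduction to Picard number one}
\label{sec:rankone}

We now pass below the combinatorially minimal varieties, by extracting one
divisor and contracting two.

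\begin{theorem}
\label{thm:rankone}
Let $X$ be a Mori dream space of dimension at least three, and let $c$ be
the codimension of $\b{X} \setminus \rq{X}$ in $\b{X}$.
\begin{enumerate}
\item The variety $X$ is linked to a Mori dream space of Picard number
$\max(1,\rho(X)-c+2)$.
\item If $R$ is finite over a polynomial subalgebra with homogeneous
variables, then $X$ is linked to a Mori dream space of Picard number one.
\item If $\Eff(X)$ is generated by $\rho(X)$ semiample classes, then $X$
is linked to a Mori dream space of Picard number one.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:stable}
Let $X$ be a Mori dream space of dimension $n$, and let $k \ge n-1$. Then
$X \times \PP_k$ is linked to a Mori dream space of Picard number one.
\end{theorem}

Lower bounds on $c$ are also the hypothesis of the Lefschetz theorems for
Cox rings in~\cite{AL,Jow}. Condition~(ii) holds for finite covers of
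$\QQ$-factorial projective toric varieties of the same Picard number, as
one sees from the characteristic polynomials of sections. Condition~(iii)
holds, for example, for all products of Mori dream spaces of Picard number
one.

\begin{definition}
Let $X$ be a Mori dream space. Two homogeneous elements $f_1,f_2 \in R$
form a {\em linking pair\/} if
\begin{enumerate}
\item their degrees $w_1,w_2$ are linearly independent in $K_\QQ$,
\item the set $V(f_1,f_2) \subseteq \b{X}$ is $H$-irreducible,
\item the differentials $df_1,df_2$ are linearly independent at some point
$z$ of $V(f_1,f_2) \cap p^{-1}(X_{\rm reg})$.
\end{enumerate}
\end{definition}

Both members of a linking pair are $K$-prime. Indeed, suppose $f_2 = gh$
with homogeneous nonunits $g,h$. Then $V(f_1,g)$ and $V(f_1,h)$ contain the
$H$-fixed point of $\b{X}$ and have codimension at most two. So both equal
$V(f_1,f_2)$, and $df_2$ vanishes at $z$, a contradiction.

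The following construction is modelled on the projection of a quadric
surface from one of its points. For Rees algebras as Cox rings of blow
ups, and for checking factoriality along the new divisor,
compare~\cite{HKL,BHK}.

\begin{proposition}
\label{prop:link}
Let $f_1,f_2$ be a linking pair on a Mori dream space $X$. Choose a linear
form $\ell$ on $K_\QQ$ that is positive on $\Eff(X) \setminus \{0\}$,
scaled such that $a_i := \ell(w_i)$ are coprime integers. Then $X$ is
linked to a Mori dream space $Y$ with
$$
\Cl(Y) \ = \ K / \ZZ(a_2w_1-a_1w_2),
$$
whose Cox ring is the normalization of the domain
$R/\bangle{f_1^{a_2}-f_2^{a_1}}$. We have $\rho(Y) = \rho(X)-1$, and
$\Eff(Y)$ is the image of $\Eff(X)$.
\end{proposition}

\begin{proof}
Grade $R[T^{\pm 1}]$ by $K' := K \oplus \ZZ$ with $\deg T = (0,1)$, and
set $H' := H \times \KK^*$. Consider
$$
U_i \ := \ f_iT^{-a_i},
\qquad
R' \ := \ R[T,U_1,U_2] \ \subseteq \ R[T^{\pm 1}].
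$$
The normalization $S$ of $R'$ is a graded subalgebra of $R[T^{\pm 1}]$
with $S_T = R[T^{\pm 1}]$. We will show that $S$ is the Cox ring of a Mori
dream space contracting to both $X$ and $Y$.

We first determine $\div(T)$. Set $C := V(f_1,f_2)$, and let
$\Omega \subseteq \b{X}$ be the set of smooth points at which $df_1,df_2$
are independent. It is open and invariant, so it meets every component of
$C$. The equations $T^{a_i}U_i = f_i$ define a subscheme of
$\Omega \times \KK^3$ which is smooth over $\KK^3$, being a base change of
$(f_1,f_2) \colon \Omega \to \KK^2$. Hence it is smooth, its part
$T \ne 0$ is dense, and it coincides with the part of $\Spec R'$ over
$\Omega$. It follows that the zero set of $T$ in $\Spec R'$ is
$C \times \KK^2$. At the generic points of this set, $\Spec R'$ is smooth
and $T$ vanishes to first order. Thus $\div(T)$ is reduced and
$H'$-irreducible on $\Spec S$.

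Next we verify the conditions of Proposition~\ref{prop:crit}. A nonzero
homogeneous $g \in S$ satisfies an equation
\begin{equation}
\label{eq:integral}
g^m + c_1g^{m-1} + \cdots + c_m \ = \ 0,
\qquad
c_j \in R'_{j \deg g}, \quad c_m \ne 0 .
\end{equation}
The linear form $(w,k) \mapsto \ell(w) + k/2$ is positive on the degrees
of the generators of $R'$. By~(\ref{eq:integral}), it is positive on
$\deg g$ unless $g$ is constant. This gives~(i).

An invariant divisor on $\Spec S$ is principal on
$\Spec S_T = \b{X} \times \KK^*$, with a homogeneous equation. Hence it
differs from a principal divisor by a multiple of $\div(T)$, which
gives~(ii). We also see that the $K'$-primes of $S$ are $T$ and, for each
$K$-prime $g \in R$, one element of the form $gT^{-j}$. The elements
$U_1,U_2$ are among them, since they do not vanish identically on $V(T)$.

The group $H'$ acts freely on $p^{-1}(X_{\rm reg}) \times \KK^*$. As
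$a_1,a_2$ are coprime, the point over $z$ with $T=0$ and $U_1=U_2=1$ has
trivial isotropy group too. Having trivial isotropy group is an open
condition, and~(iii) follows.

For~(iv), note that the inverse image $B \subseteq \Spec S$ of
$\b{X} \setminus \rq{X}$ is small, because $z$ lies in $\rq{X}$. So
$(w,0) \in \Mov(S)$ holds for every ample $w$. Choose $w$ such that
$w-a_2w_1$ and $w-a_1w_2$ are ample. For sufficiently divisible $m$, the
common zeros of
$$
U_1^{ma_2} R_{m(w-a_2w_1)}
\qquad \text{and} \qquad
U_2^{ma_1} R_{m(w-a_1w_2)}
$$
lie in the small set $B \cup V(U_1,U_2)$. Thus $(w,-a_1a_2)$ belongs to
$\Mov(S)$, and this cone is of full dimension.

Consequently, $S$ is the Cox ring of a Mori dream space $X'$. The linear
form $(w,k) \mapsto \ell(w)$ shows that $T$ defines an exceptional
divisor. Since $S/\bangle{T-1} = R$ holds, $X'$ is linked to $X$.

Now consider $\ell'(w,k) := \ell(w)+k$. It vanishes on the degrees of
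$U_1,U_2$, which are linearly independent, and it is positive on the
degrees of the other generators of $R'$. Let $g$ be a $K'$-prime.
By~(\ref{eq:integral}), we have $\ell'(\deg g) \ge 0$. In case of
equality, $c_m$ is a scalar multiple of a monomial in $U_1,U_2$. As $g$
divides $c_m$, it is then associated to $U_1$ or $U_2$. Thus $U_1,U_2$
define adjacent exceptional divisors $D_1,D_2$ on $X'$. We set
$Y := X'_{D_1,D_2}$.

Lemma~\ref{lem:contr} gives $\Cl(Y) = K'/\bangle{(w_1,-a_1),(w_2,-a_2)}$,
which is the group stated, as $a_1,a_2$ are coprime. The cone $\Eff(Y)$ is
the image of $\Eff(X')$, and $\deg T$ is sent to $w_1/a_1$. So it is also
the image of $\Eff(X)$. Finally,
$\mathcal{R}(Y) = S/\bangle{U_1-1,U_2-1}$ is a normal domain in which
$T^{a_i} = f_i$ holds. It is therefore finite over
$A := R/\bangle{f_1^{a_2}-f_2^{a_1}}$, and
$$
\mathcal{R}(Y)_T
\ = \
R[T^{\pm 1}]/\bangle{T^{a_1}-f_1, \, T^{a_2}-f_2}
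\ = \
A_{f_1f_2}.
$$
Since $R$ is normal and $C$ is small, $f_1f_2$ is not a zero divisor in
$A$. Hence $A$ is a domain with normalization $\mathcal{R}(Y)$.
\end{proof}

\begin{remark}
\label{rem:orbit}
The morphism $\b{Y} \to \b{X}$ is finite. Using equations of integral
dependence, we see that the orbit cone of a point of $\b{Y}$ is the
projection of the orbit cone of its image in $\b{X}$. Moreover, no nonzero
homogeneous element of $R$ vanishes on $\b{Y}$. Indeed, its factors are
homogeneous for the grading by $K_\QQ$, whereas $f_1^{a_2}-f_2^{a_1}$ is
not.
\end{remark}

\begin{example}
\label{ex:product}
On $\PP_a \times \PP_1 \times \PP_1^b$, take for $f_1,f_2$ a homogeneous
coordinate of the first and of the second factor, and let $a_1=a_2=1$.
Then $Y = \PP_{a+1} \times \PP_1^b$. In particular, $\PP_1^n$ is linked to
$\PP_n$.
\end{example}

\begin{lemma}
\label{lem:bertini}
Let $f_1$ be a $K$-prime, defining $D_1 \subseteq X$, and let
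$W \subseteq R_w$ be a vector subspace, where $w$ and $\deg f_1$ are
linearly independent. Assume that
\begin{enumerate}
\item[(a)] the set $V(f_1,W)$ has codimension at least three in $\b{X}$,
\item[(b)] the image of $D_1$ under the rational map defined by $W$ has
dimension at least two.
\end{enumerate}
Then $f_1,f_2$ is a linking pair for general $f_2 \in W$.
\end{lemma}

\begin{proof}
Let $D_1^\circ$ be the set of smooth points of $D_1 \cap X_{\rm reg}$ that
are not base points of $W$. The complement of $p^{-1}(D_1^\circ)$ in
$V(f_1)$ is small in $\b{X}$. By~(a), a general $f_2$ vanishes on none of
its components of codimension two. Hence every component of $V(f_1,f_2)$
meets $p^{-1}(D_1^\circ)$. By~(b) and Bertini's
theorem~\cite[Th\'eor\`eme~6.3]{Jou}, the zero scheme of a general $f_2$ in
$D_1^\circ$ is a nonempty smooth irreducible divisor. Since $p$ is a
principal $H$-bundle over $X_{\rm reg}$, the assertion follows.
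\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
In each case we use induction on $\rho := \rho(X)$ and may assume
$\rho \ge 2$. Set $n := \dim X$.

We prove~(i). For $c=2$ there is nothing to show, so let $c \ge 3$. Take
any $K$-prime $f_1$ and $W := R_w$, where $w$ is ample, sufficiently
divisible and not proportional to $\deg f_1$. As $n \ge 3$ holds,
Lemma~\ref{lem:bertini} applies, and Proposition~\ref{prop:link} gives a
variety $Y$. Choose an ample class of $X$ whose image $u$ lies in the
interior of a full dimensional GIT-cone of $\b{Y}$. By
Remark~\ref{rem:orbit}, the points of $\b{Y}$ that are not $u$-semistable
lie over $\b{X} \setminus \rq{X}$. So they form a set of codimension at
least $c-1 \ge 2$ in $\b{Y}$. Thus $u$ is movable, and it is ample on a
small transform of $Y$ whose irrelevant locus has codimension at least
$c-1$. We can therefore perform $\min(c-2,\rho-1)$ such steps.

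We prove~(ii). Let $x_1, \ldots, x_r$ be a homogeneous system of
parameters, where $r = n+\rho$. For an extremal ray $F$, the ring $R_F$ is
both a subalgebra and a quotient of $R$. Hence the $x_i$ with degree in
$F$ form a system of parameters of $R_F$. Suppose there is only one. By
Lemma~\ref{lem:facet}, it is then a power of a $K$-prime $f$ defining an
exceptional divisor. The other $x_i$ form a system of parameters of
$R/\bangle{f-1}$, and induction applies.

So assume that every extremal ray carries at least two parameters. Choose
an extremal ray $F$ carrying the least number, and a $K$-prime
$f_1 \in R_F$. Complete $f_1$ to a homogeneous system of parameters of
$R_F$, and use it in place of the $x_i$ with degree in $F$. The common
zero set of all parameters remains the fixed point, so we may assume
$x_1 = f_1$ and $\deg x_2 \in F$. We now choose
$W \subseteq \KK[x_2, \ldots, x_r]$. In doing so, we replace
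$x_2, \ldots, x_r$ with suitable powers, such that the listed elements
have the same degree.
\begin{itemize}
\item For $\rho \ge 3$, take parameters $y_1,y_2$ on a second extremal ray
and $y_3,y_4$ on a third one. Let $W$ be spanned by $y_1y_3$, $y_1y_4$,
$y_2y_3$, $y_2y_4$.
\item If $\rho = 2$ and the other extremal ray carries three parameters,
let $W$ be spanned by these.
\item Otherwise, $\rho = 2$ and both extremal rays carry exactly two
parameters, say $x_1,x_2$ and $y_1,y_2$. Since $r \ge 5$ holds, some
parameter $y_3$ has its degree in the interior of $\Eff(X)$. Let $W$ be
spanned by $x_2y_1$, $x_2y_2$, $y_3$.
\end{itemize}
In each case, the degree of $W$ is not in $F$, the zero set of $W$ is
small in $\KK^{r-1}$, and the rational map defined by $W$ has a
two-dimensional image. As $V(f_1) \to \KK^{r-1}$ is finite and surjective,
Lemma~\ref{lem:bertini} provides a linking pair $f_1,f_2$. The ring
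$\mathcal{R}(Y)$ is finite over $\KK[x_2, \ldots, x_r]$, because
$x_1^{a_2} = f_2^{a_1}$ holds in it. It has dimension $r-1$, so induction
applies.

We prove~(iii). Here $\Eff(X)$ is the semiample cone, and the GIT-fan
consists of its faces. Let $w$ be in the relative interior of an orbit
cone $\omega$. Then $\omega$ is contained in the smallest face through
$w$, and it contains the GIT-cone of $w$. So every orbit cone is a face of
$\Eff(X)$. Consequently, systems of parameters of the rings $R_F$, where
$F$ runs through the extremal rays, have only the fixed point as a common
zero.

Suppose that $\dim R_F \le 2$ holds for all extremal rays. Then we obtain
at most $2\rho$ such elements. There is no exceptional divisor, so
Theorem~\ref{thm:tower} gives $2\rho \le n+\rho = \dim R$. Hence we have a
homogeneous system of parameters, and~(ii) applies. It remains to treat
the varieties with the following property.
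\begin{itemize}
\item[$(*)$] The effective cone is simplicial, all orbit cones are faces
of it, and $\dim R_F \ge 3$ holds for some extremal ray $F$.
\end{itemize}
Let $G$ be the facet opposite to $F$, and set $W := R_w$ for a
sufficiently divisible $0 \ne w \in F$. Then $V(W)$ consists of the points
whose orbit cone lies in $G$, that is, $V(W) = \Spec R_G$. This set is
irreducible. It is small by Lemma~\ref{lem:facet}, as $F$ contains the
classes of several prime divisors. Let $f_1$ be a $K$-prime with degree on
an extremal ray of $G$. It is nonzero in $R_G$, which gives~(a) of
Lemma~\ref{lem:bertini}. It divides no nonzero homogeneous element of
$R_F$, so $D_1$ dominates $\Proj R_F$, which gives~(b).

For the resulting variety $Y$, the projection $K_\QQ \to \Cl(Y)_\QQ$
identifies two extremal rays of $\Eff(X)$. So $\Eff(Y)$ is simplicial, and
faces are mapped onto faces. The map $K \to \Cl(Y)$ is injective on the
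degrees occurring in $R_F$. By Remark~\ref{rem:orbit}, the ring $R_F$
embeds into $\mathcal{R}(Y)$, and $Y$ satisfies~$(*)$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $D$ is exceptional on $X$, then $D \times \PP_k$ is exceptional on
$X \times \PP_k$, and its contraction has the Cox ring of
$X_D \times \PP_k$. By Theorem~\ref{thm:tower}, we may thus assume
$\rho(X) \le n$. So it suffices to prove the following claim. Let $M$ be a
Mori dream space whose Cox ring $R$ is a polynomial ring
$A[s_1, \ldots, s_m]$ over a graded subalgebra $A$, where the $s_i$ are
homogeneous of a common degree and $m \ge \rho(M)-1$. Then $M$ is linked
to a Mori dream space of Picard number one.

We use induction on $\rho(M)$ and assume $\rho(M) \ge 2$. The $K$-prime of
an exceptional divisor lies in $A$ or is associated to one of the $s_i$.
Its contraction preserves the hypotheses of the claim. So suppose that
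there is no exceptional divisor, and take an extremal ray $F$ not
containing $\deg s_m$. Then $R_F \subseteq A$ has dimension at least two,
and so it contains infinitely many nonassociated $K$-primes $f$.

The zero sets of these $f$ in $V(s_m) = \Spec A[s_1, \ldots, s_{m-1}]$ are
distinct, reduced, $H$-irreducible hypersurfaces. All but finitely many of
them meet the inverse image of $M_{\rm reg}$. For such an $f$, the pair
$f,s_m$ is a linking pair. Proposition~\ref{prop:link} leads to the Cox
ring $A'[s_1, \ldots, s_{m-1}]$, where $A'$ is the normalization of
$A[s_m]/\bangle{f^{a_2}-s_m^{a_1}}$, and induction applies.
\end{proof}

\begin{remark}
\label{rem:open}
A homogeneous element of degree $w$ vanishes at all points that are not
$w$-semistable. Thus a linking pair needs two degrees for which the sets
of these points have no common component of codimension two in the
irrelevant locus. The hypotheses of Theorem~\ref{thm:rankone} guarantee
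such degrees at every step. We have no replacement for
Proposition~\ref{prop:link} when they do not exist.
\end{remark}

\section{Example: surfaces without Mori dream blow ups}
\label{sec:surfaces}

In this section, $\KK = \CC$. We construct surfaces from which every
birational map to a Mori dream space is a morphism, and we deduce the last
theorem of the introduction.

\begin{theorem}
\label{thm:surfaces}
The following statements hold.
\begin{enumerate}
\item There is a smooth Mori dream surface $X$ of Picard number two,
finite over $\PP_1 \times \PP_1$, such that every Mori dream space
birational to $X$ is isomorphic to $X$.
\item There are infinitely many mutually birational Mori dream surfaces of
Picard number one, no two of which are linked.
\end{enumerate}
\end{theorem}

We write $\CH_0(X)_\QQ$ for the group of zero cycles with rational
coefficients modulo rational equivalence. The first lemma resembles the
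property of K3 surfaces found by Beauville and Voisin~\cite{BV}.

\begin{lemma}
\label{lem:point}
Let $\varphi \colon X \dashrightarrow Y$ be a birational map from a smooth
projective surface to a Mori dream surface. If $\varphi$ is not defined at
$x \in X$, then $[x] \in \CH_0(X)_\QQ$ is a rational multiple of a product
of two divisor classes.
\end{lemma}

\begin{proof}
Resolve $\varphi$ by birational morphisms $\sigma \colon W \to X$ and
$q \colon W \to Y$ with $W$ smooth and projective. Some irreducible curve
$E \subseteq \sigma^{-1}(x)$ is not contracted by $q$. The nef cone of $Y$
is polyhedral, generated by semiample classes and dual to $\Eff(Y)$,
see~\cite{HK}. Choose a base point free class $N$ on one of its extremal
rays with $N \cdot q(E) > 0$, and set $M := q^*N$.

The hyperplane $N^\perp \subseteq \Cl(Y)_\QQ$ is spanned by a facet of
$\Eff(Y)$, and hence by irreducible curves orthogonal to $N$. Their strict
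transforms and the $q$-exceptional curves span
$M^\perp \subseteq \Pic(W)_\QQ$. Each of these curves is disjoint from a
general member of $|M|$. Thus $M \cdot D$ vanishes in $\CH_0(W)_\QQ$ for
every $D \in M^\perp$.

Let $A$ be ample on $X$. Both $M \cdot \sigma^*A$ and $M \cdot E$ have
positive degree. So $\sigma^*A - tE \in M^\perp$ holds for some rational
$t > 0$. Pushing forward to $X$, we obtain
$$
\sigma_*M \cdot A \ = \ t \deg(M \cdot E) \, [x]
\qquad \text{in } \CH_0(X)_\QQ .
$$
\end{proof}

For the next lemma, we use the following known results.
\begin{itemize}
\item[(a)] If a smooth projective surface $\Sigma$ has $p_g > 0$, then its
points do not all have the same class in $\CH_0(\Sigma)_\QQ$,
see~\cite{Mu} and~\cite[Chapter~3]{Vo}.
\item[(b)] For a family of zero cycles in a smooth projective family over
a smooth base, the parameters at which the cycle vanishes in
$\CH_0(\,\cdot\,)_\QQ$ form a countable union of closed sets,
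see~\cite[Section~3.1]{Vo}.
\item[(c)] Let $Z$ be a normal projective variety and $\mathcal{L}$ a very
ample line bundle. For $\dim Z \ge 4$, restriction to a general member of
$|\mathcal{L}|$ is an isomorphism on divisor class groups~\cite{RS1}. For
$\dim Z = 3$, the same holds for a very general member, provided that
$\omega_Z \otimes \mathcal{L}$ is globally generated~\cite{RS2}.
\end{itemize}

\begin{lemma}
\label{lem:cover}
Let $S$ be a smooth projective surface with $H^1(S,\mathcal{O}_S) = 0$.
Then there is a finite morphism $\pi \colon X \to S$ from a smooth
projective surface with ample canonical class such that
\begin{enumerate}
\item the map $\pi^* \colon \Pic(S) \to \Pic(X)$ is an isomorphism,
\item no point of $X$ has its class in $\pi^*\CH_0(S)_\QQ$.
\end{enumerate}
Every birational map from such an $X$ to a Mori dream surface is a
morphism.
\end{lemma}

\begin{proof}
By~(i), all products of divisor classes lie in $\pi^*\CH_0(S)_\QQ$. So the
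last statement follows from~(ii) and Lemma~\ref{lem:point}.

Choose a finite morphism $\psi \colon S \to \PP_2$ with
$M := \psi^*\mathcal{O}(3)$ so positive that $M \pm K_S$ are ample and
$A := \bigoplus_k H^0(S,kM)$ is generated in degree one. The groups
$H^1(S,kM)$ vanish for all $k \in \ZZ$, so $A$ is Cohen--Macaulay. Consider
the normal fivefold
$$
Z \ := \ \Proj A[t_1,t_2,t_3],
\qquad
\deg t_i = 1 .
$$
The complement of the plane $\Pi := V(A_1)$ is the total space of
$M^{\oplus 3}$ over $S$. Hence $\Cl(Z) = \Pic(S)$ holds. Let $B$ be the
open set of triples $g = (g_1,g_2,g_3)$ of elements of degree two whose
zero scheme $X_g$ is a smooth surface disjoint from $\Pi$. For $g \in B$,
the projection $\pi \colon X_g \to S$ is finite and flat of degree eight,
and the canonical class $\pi^*(K_S+3M)$ is ample. Condition~(ii) says that
\begin{equation}
\label{eq:nopoint}
8[x] \ \ne \ \pi^*\pi_*[x]
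\qquad \text{in } \CH_0(X_g)_\QQ \text{ for all } x \in X_g .
\end{equation}

We first find one $g \in B$ satisfying~(\ref{eq:nopoint}). Let $s$ be the
equation of a smooth plane sextic and $\Sigma$ the double plane $t^2 = s$,
with its involution $\iota$. If $[y] = [\iota y]$ held for all
$y \in \Sigma$, then $2[y]$ would always be the pullback of the point
class of $\PP_2$, contradicting~(a). By~(b), the image
$\Xi \subseteq \PP_2$ of the set of points with $[y] = [\iota y]$ is thus
contained in a countable union of curves. Choose very general
$\gamma_1,\gamma_2,\gamma_3 \in {\rm GL}_3(\CC)$. Then the three sets
$\gamma_i^{-1}(\Xi)$ have no common point. By Kleiman's transversality
theorem, the sections $s_i := \psi^*\gamma_i^*s$ of $2M$ define smooth
curves with normal crossings. So $g_i := t_i^2 - s_i$ gives a point
$g \in B$.

The cover $X_g \to S$ is Galois, its group being generated by the sign
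changes of the $t_i$. The pair $(\gamma_i\psi\pi,t_i)$ defines a morphism
$X_g \to \Sigma$ that takes the $i$-th sign change to $\iota$. If
$8[x] = \pi^*\pi_*[x]$ holds, then $[x]$ is Galois invariant. Pushing
forward to $\Sigma$, we obtain $\gamma_i\psi\pi(x) \in \Xi$ for $i=1,2,3$,
which is impossible.

Now apply~(b) to the cycles $8[x]-\pi^*\pi_*[x]$, parametrized by the
total space of the family $(X_g)_{g \in B}$. This space is proper over
$B$. Hence the $g$ violating~(\ref{eq:nopoint}) form a countable union of
closed subsets of $B$. We have just seen that none of these is all of $B$.
So~(ii) holds if we choose first $(g_1,g_2)$ and then $g_3$ very general.

It remains to check~(i) for such a choice. By~(c), the normal threefold
$Z' := V(g_1,g_2)$ has $\Cl(Z') = \Pic(S)$. By Kodaira vanishing, $K_S+3M$
is $0$-regular with respect to $M$. Thus the canonical module
$\omega_A = \bigoplus_k H^0(S,K_S+kM)$ is generated in degrees at most
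three. The canonical module of $A[t_1,t_2,t_3]/\bangle{g_1,g_2}$ is a
quotient of $\omega_A[t_1,t_2,t_3](-3+4)$, so it is generated in degrees
at most two. Hence $\omega_{Z'}(2)$ is globally generated, and~(c)
gives~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
For~(i), apply Lemma~\ref{lem:cover} to $S = \PP_1 \times \PP_1$. The
pullbacks of the two rulings form a basis of $\Pic(X)$. They are base point
free of square zero, and so they generate the effective cone. Hence $X$ is
a Mori dream surface, see~\cite[Lemma~2.8]{HK}, and it has no curve of
negative self-intersection. A birational map from $X$ to a Mori dream
surface is a morphism. It contracts no curve, and therefore it is an
isomorphism.

For~(ii), let $S$ be a projective K3 surface whose Picard lattice has an
orthogonal basis $h,e_1,e_2$ with $h^2 = 10$ and $e_i^2 = -2$. It exists
by~\cite[Corollary~2.9]{Mo}; for the standard facts on K3 surfaces used
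below, see~\cite{Hu}. The roots, that is, the classes of square $-2$, are
the
$$
r \ = \ ah - be_1 - ce_2
\qquad \text{with} \qquad
b^2+c^2 \ = \ 5a^2+1 .
$$
Applying a sign change and reflections in roots, we may assume that
$h - \varepsilon(e_1+e_2)$ is ample for small $\varepsilon > 0$. Then the
effective roots are $e_1,e_2$ and those with $a > 0$. The nef cone is the
part of the closed positive cone on which they are nonnegative.

Consider the isotropic classes $f := h-e_1-2e_2$ and $f' := h-2e_1-e_2$.
For a root with $a>0$, we have
$$
(b+2c)^2 + (2b-c)^2 \ = \ 25a^2+5 .
$$
Since $5$ is not a square and $(5a+1)^2 > 25a^2+5$ holds, this implies
$b+2c < 5a$, that is, $f \cdot r > 0$. Also $f \cdot e_i > 0$ holds. So
$f$, and likewise $f'$, is positive on all effective roots. In particular,
both are nef and orthogonal to no root.

Set $v := 2e_1-e_2$. Then $v \cdot f = 0$ and $v^2 = -10$ hold, and
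$$
\tau(x) \ := \ x + (x \cdot v + 5 \, x \cdot f) f - (x \cdot f) v
$$
is a unipotent isometry of $\Pic(S)$ whose only eigenline is $\RR f$. As
it fixes $f$, it preserves the effective roots and the nef cone. The rays
in the boundary of the real nef cone form a circle. After removing the ray
through $f$, we are left with a line on which $\tau$ acts without fixed
points. Hence the rays through $\tau^kf'$, where $k \in \ZZ$, cut this line
into pairwise disjoint open intervals $J_k = \tau^kJ_0$. We number them
such that $h_k := \tau^kh$ lies in $J_k$.

Now take $\pi \colon X \to S$ as in Lemma~\ref{lem:cover}, and identify the
nef cones via $\pi^*$. The class $h_k$ is big and semiample. It defines a
birational morphism $q_k \colon X \to Y_k$ onto a normal projective
surface. This morphism contracts the pullbacks of the effective classes
$\tau^ke_1$ and $\tau^ke_2$. So $\Cl(Y_k)$ is finitely generated of rank
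one, and $Y_k$ is a Mori dream surface of Picard number one.

Let $q \colon X \dashrightarrow Y$ be any birational map to a Mori dream
surface. It is a morphism by Lemma~\ref{lem:cover}. It contracts a curve,
because $\Nef(X)$ has the infinitely many extremal rays through the
$\tau^kf'$. The image of this curve in $S$ is orthogonal to a big and nef
class, so its class is a root. Thus $q^*\Nef(Y)$ is orthogonal to a root.
Its rays form a connected subset of the circle avoiding $f$ and all
$\tau^kf'$. Hence they lie in a single interval $J_k$.

Suppose that $Y_k$ and $Y_l$ are linked, and compose $q_k$ with the steps
of a chain. Small birational transformations of normal projective surfaces
are isomorphisms. Therefore, of two consecutive pulled back nef cones, one
contains the other, and all of them lie in $J_k$. The resulting morphism
$X \to Y_l$ differs from $q_l$ by a birational self-map of $X$. Since $K_X$
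is ample, the birational self-maps are automorphisms and form a finite
group. So one of finitely many translates of $h_l$ lies in $J_k$. It
follows that each $Y_l$ is linked to $Y_k$ for only finitely many $k$,
which proves~(ii).
\end{proof}

\end{document}
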